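\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{On Uniqueness without Conditions at Infinity for Equations with $\varphi$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\varphi$-Laplacian, Absorption, Uniqueness classes, Unbounded domains}
\begin{document}

\begin{abstract}
We consider the equation
$$
    - {\mathcal L}_\varphi u + g (u) = h
$$
in an unbounded open set, with no conditions on $u$ at infinity. In the model case $-\Delta_p u + |u|^{\lambda - 1} u = h$, $\lambda > p - 1$, we prove uniqueness for every non-negative locally integrable $h$. We show that Brezis's uniqueness theorem for arbitrary $h$ remains true if and only if $p \le 2$ and $\lambda \ge 1$. For $p > 2$, and for a class of $\varphi$-Laplacians, we find the exact one-sided growth condition on $h$ which restores uniqueness.
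\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an unbounded open subset of ${\mathbb R}^n$, $n \ge 1$, possibly the whole space. The subject of this paper is the problem
\begin{equation}
    - {\mathcal L}_\varphi u + g (u) = h
    \quad \mbox{in } \Omega,
    \qquad
    u|_{\partial \Omega} = 0,
    \label{1.1}
\end{equation}
where
$$
    {\mathcal L}_\varphi u = \operatorname{div} A (\nabla u),
    \qquad
    A (\xi) = \frac{\varphi (|\xi|)}{|\xi|} \, \xi,
    \qquad
    A (0) = 0.
$$
Nothing is assumed about the behavior of $u$ at infinity. The model case is
\begin{equation}
    - \Delta_p u + |u|^{\lambda - 1} u = h
    \quad \mbox{in } \Omega,
    \qquad
    u|_{\partial \Omega} = 0,
    \label{1.2}
\end{equation}
where $p > 1$, $\lambda > p - 1$, and $\varphi (t) = t^{p - 1}$. We write $B_r = \{ x : |x| < r \}$, and $L_{1, loc} (\Omega)$ stands for the functions integrable over $\Omega \cap B_r$ for every $r$.

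If $h = 0$ and $g$ grows fast enough, then~\eqref{1.1} has only the zero solution. This blow-up phenomenon goes back to Keller~\cite{Keller} and Osserman~\cite{Osserman}. For the $\varphi$-Laplacian, see Kon'kov~\cite{Konkov} and the monographs~\cite{BMPR, PRS}. Brezis~\cite{Brezis} discovered that the Laplacian has a much stronger property: for $p = 2$ and $\Omega = {\mathbb R}^n$, problem~\eqref{1.2} has exactly one solution for every $h \in L_{1, loc} ({\mathbb R}^n)$. The existence part was extended to the $p$-Laplacian by Boccardo, Gallou\"et, and V\'azquez~\cite{BGV}, and to renormalized solutions by Bidaut-V\'eron~\cite{BV}. Uniqueness was proved by D'Ambrosio, Farina, Mitidieri, and Serrin~\cite{DFMS} for $1 < p < 2$ and $\lambda \ge 1$. For $p > 2$, the uniqueness theorems known to us restrict the growth of the solutions or of the data, see~\cite{DFMS, DM}. To the best of our knowledge, it has remained open whether Brezis's theorem holds for all $\lambda > p - 1 > 0$.

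We settle this question. The theorem fails, even for smooth $h$, whenever $p > 2$ or $\lambda < 1$. It is nevertheless true in the whole range if $h \ge 0$, however fast $h$ grows. For $p > 2$ only the negative part of $h$ has to be restricted, and we find the exact integral test for it. These statements resemble the theorems of Widder~\cite{Widder} and T\"acklind~\cite{Tacklind} on the heat equation, with the right-hand side in place of the solution.

The difficulty for $p > 2$ is that the difference of two solutions $u$ and $v$ satisfies an equation with a diffusion coefficient of order at least $|\nabla v|^{p - 2}$. This coefficient has no a priori bound when $h$ is unrestricted from above. We control it by a logarithmic type estimate for $v$ in which the difference $u - v$ itself serves as a cut-off. The last step of the proof, where the exponent of an integral mean grows with the radius, is in the spirit of the volume growth arguments in~\cite{Grigoryan, PRS}.

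Except when we deal with~\eqref{1.2}, we assume that $\varphi \in C^1 (0, \infty)$ is positive and
\begin{equation}
    1 \le \frac{t \varphi' (t)}{\varphi (t)} \le p - 1,
    \quad t > 0,
    \label{1.3}
\end{equation}
for some $p \ge 2$, and that $g$ is an odd continuous function such that
\begin{equation}
    \frac{g (t)}{t} \mbox{ is positive and non-decreasing on } (0, \infty),
    \qquad
    \liminf_{t \to \infty} \frac{g (t)}{t^\lambda} > 0
    \label{1.4}
\end{equation}
for some $\lambda > p - 1$. Put
$$
    a (t) = \frac{\varphi (t)}{t},
    \qquad
    \Phi (t) = t \varphi (t),
$$
with $\varphi (0) = 0$ and $a (0) = a (+0)$. By~\eqref{1.3}, the function $a$ does not decrease and
\begin{equation}
    a (\kappa t) \le \kappa^{p - 2} a (t),
    \qquad
    \Phi (\kappa t) \le \kappa^p \Phi (t),
    \qquad
    \kappa \ge 1.
    \label{1.5}
\end{equation}

Since $h$ is only locally integrable, we use the local form of the notion of a renormalized solution~\cite{BBGGPV, BV, DMOP}. Let $T_k (t) = \max \{ -k, \min \{ k, t \} \}$. Denote by ${\mathcal W}$ the set of bounded functions $\eta \in \mathring{W}_1^1 (\Omega)$ with bounded support such that $\Phi (|\nabla \eta|) \in L_1 (\Omega)$. Given $f \in L_{1, loc} (\Omega)$, a measurable function $u : \Omega \to {\mathbb R}$ is a solution of
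\begin{equation}
    - {\mathcal L}_\varphi u = f
    \quad \mbox{in } \Omega,
    \qquad
    u|_{\partial \Omega} = 0,
    \label{1.6}
\end{equation}
if the following three conditions hold. First, $\gamma T_k (u) \in {\mathcal W}$ for all $\gamma \in C_0^\infty ({\mathbb R}^n)$ and $k > 0$, and $\varphi (|\nabla u|) \in L_{1, loc} (\Omega)$, where $\nabla u = \nabla T_k (u)$ on $\{ |u| < k \}$. Second,
\begin{equation}
    \lim_{k \to \infty}
    \frac{1}{k}
    \int_{\{ |u| < k \} \cap B_r}
    \Phi (|\nabla u|) \, dx
    = 0
    \quad \mbox{for all } r > 0.
    \label{1.7}
\end{equation}
Third,
$$
    \int_\Omega A (\nabla u) \nabla \eta \, dx
    =
    \int_\Omega f \eta \, dx
$$
for every $\eta \in {\mathcal W}$ which vanishes on $\{ |u| > k \}$ for some $k$. A solution of~\eqref{1.1} is a function $u$ with $g (u) \in L_{1, loc} (\Omega)$ which solves~\eqref{1.6} for $f = h - g (u)$.

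\medskip

\noindent {\bf Remark 1.} Condition~\eqref{1.7} is automatic if $\Phi (|\nabla u|) \in L_{1, loc} (\Omega)$, so ordinary weak solutions are included. For $\Omega = {\mathbb R}^n$, the boundary condition is void.

\section{Main results}

\begin{theorem}\label{t2.1}
Let $\lambda > p - 1 > 0$, and let $u$ and $v$ solve~\eqref{1.2} with right-hand sides $h_1 \le h_2$ from $L_{1, loc} (\Omega)$, where $h_2 \ge 0$. Then $u \le v$ a.e. In particular, problem~\eqref{1.2} has at most one solution for every non-negative $h \in L_{1, loc} (\Omega)$.
\end{theorem}

\begin{theorem}\label{t2.2}
Let $\lambda > p - 1 > 0$. If $p \le 2$ and $\lambda \ge 1$, then~\eqref{1.2} has at most one solution for every $h \in L_{1, loc} (\Omega)$. If $p > 2$ or $\lambda < 1$, then there is $h \in C^\infty ({\mathbb R}^n)$ for which~\eqref{1.2} with $\Omega = {\mathbb R}^n$ has a continuum of solutions of class $C^1$.
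\end{theorem}

Apart from the class of solutions, the first assertion of Theorem~\ref{t2.2} belongs to~\cite{Brezis, DFMS}. We include its short proof.

In the next two theorems, $H : [0, \infty) \to (0, \infty)$ is a non-decreasing function and
$$
    s (r) = \Phi^{-1} (H (r)).
$$
For the $p$-Laplacian, $a (s (r)) = H (r)^{(p - 2) / p}$.

\begin{theorem}\label{t2.3}
Let~\eqref{1.3} and~\eqref{1.4} hold. Assume that
\begin{equation}
    a (s (r)) \le r^2 \omega (r)
    \label{2.1}
\end{equation}
for all large $r$, where $\omega$ is a positive non-decreasing function such that
\begin{equation}
    \int_1^\infty \frac{dr}{r \omega (r)} = \infty.
    \label{2.2}
\end{equation}
If $u$ and $v$ solve~\eqref{1.1} with right-hand sides $h_1 \le h_2$ from $L_{1, loc} (\Omega)$ and $h_2 (x) \ge - H (|x|)$, then $u \le v$ a.e. In particular, problem~\eqref{1.1} has at most one solution whenever $h (x) \ge - H (|x|)$.
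\end{theorem}

\begin{theorem}\label{t2.4}
Let~\eqref{1.3} and~\eqref{1.4} hold, and let
\begin{equation}
    \int_1^\infty \frac{r \, dr}{a (s (r))} < \infty.
    \label{2.3}
\end{equation}
Then there is $h \in C^\infty ({\mathbb R}^n)$ with $|h (x)| \le H (|x|)$ for which~\eqref{1.1} with $\Omega = {\mathbb R}^n$ has a continuum of bounded solutions of class $C^1$.
\end{theorem}

\noindent {\bf Remark 2.} Suppose that $a (s (r)) / r^2$ is monotone for large $r$. Then Theorems~\ref{t2.3} and~\ref{t2.4} form a criterion: uniqueness in ${\mathbb R}^n$ holds for all $h \ge - H (|x|)$ if and only if the integral in~\eqref{2.3} diverges. This criterion depends neither on $n$ nor on $g$. It also follows that, under~\eqref{1.3} and~\eqref{1.4}, uniqueness holds for all locally bounded $h$ if and only if $\varphi (t) / t$ is bounded. For $\lambda < 1$, we do not determine the optimal class of sign-changing $h$ in~\eqref{1.2}.

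\medskip

The proofs are given in Section~\ref{proofs}. Two examples show the size of the uniqueness classes.

\medskip

\noindent {\bf Example 1.} Let $p > 2$ and $\lambda > p - 1$. Problem~\eqref{1.2} in ${\mathbb R}^n$ has at most one solution for every $h$ satisfying
$$
    h (x) \ge - (1 + |x|)^{2 p / (p - 2)} \ln^\kappa (e + |x|),
    \quad \kappa \ge 0,
$$
if and only if $\kappa \le p / (p - 2)$. For $0 < \lambda \le p - 1$, uniqueness fails already for $h = 0$, since the positive solutions of $u' = (p u^{\lambda + 1} / ((p - 1) (\lambda + 1)))^{1/p}$ do not blow up.

\medskip

\noindent {\bf Example 2.} Consider the equation
$$
    - \operatorname{div} (\ln^\nu (e + |\nabla u|) \nabla u) + \sinh u = h
    \quad \mbox{in } {\mathbb R}^n,
    \quad \nu > 0.
$$
Here $a (s (r))$ is comparable with $\ln^\nu H (r)$ when $H (r)$ is large. Uniqueness therefore holds for all $h \ge - \exp (|x|^\kappa)$, $\kappa > 0$, if and only if $\kappa \le 2 / \nu$. Thus, even a logarithmic departure from the Laplacian destroys Brezis's theorem.

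\section{Proof of Theorems~\ref{t2.1}--\ref{t2.4}}\label{proofs}

Let $u$ and $v$ solve~\eqref{1.6} with $f = f_1$ and $f = f_2$, respectively. Fix $\varepsilon \in (0, 1]$ and choose $\delta \in (0, 1)$ so that
$$
    \nu = (1 + \delta) (p - 1) < \lambda.
$$
We use the notation
\begin{gather*}
    z = (u - v - \varepsilon)_+,
    \qquad
    y = 1 + z,
    \qquad
    \psi = 1 - y^{-\delta},
    \\
    {\mathcal A} = A (\nabla u) - A (\nabla v),
    \qquad
    D = {\mathcal A} \, (\nabla u - \nabla v) \ge 0,
    \\
    m = \frac{p \lambda}{\lambda - \nu},
    \qquad
    \chi (x) = \min \{ 1, (2 - |x| / R)_+ \},
    \quad R \ge 1.
\end{gather*}
Integrals with no indicated domain are taken with respect to $dx$ over the set $\{ z > 0 \} \cap B_{2 R}$. The letters $C$ and $c$ denote positive constants which may depend on $n$, $\varphi$, $g$, $p$, $\lambda$, $\delta$, and $\varepsilon$, but never on $R$ or on the exponent $\alpha$ below. Finally,
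$$
    S_k (t) = \min \{ 1, (2 - |t| / k)_+ \},
    \qquad
    \rho_k = S_k (u) S_k (v).
$$

\begin{lemma}\label{l3.1}
Let $E \in C^1 ([0, \infty) \times {\mathbb R})$ be bounded, $E (0, \cdot) = 0$, and $\eta = E (z, v) \chi^m$. Then
\begin{equation}
    \lim_{k \to \infty} \int \rho_k A (\nabla u) \nabla \eta = \int f_1 \eta,
    \qquad
    \lim_{k \to \infty} \int \rho_k A (\nabla v) \nabla \eta = \int f_2 \eta.
    \label{3.1}
\end{equation}
Moreover, for every $\alpha \ge 1$,
\begin{equation}
    \alpha \delta \int D y^{-1 - \delta} \psi^{\alpha - 1} \chi^m
    +
    \int (f_2 - f_1) \psi^\alpha \chi^m
    \le
    \frac{m}{R} \int |{\mathcal A}| \psi^\alpha \chi^{m - 1}
    < \infty.
    \label{3.2}
\end{equation}
\end{lemma}

\begin{proof}
The function $\rho_k E (z, v)$ is a Lipschitz function of $T_{2 k} (u)$ and $T_{2 k} (v)$ which vanishes when both arguments do. Hence $\rho_k \eta$ belongs to ${\mathcal W}$ and is admissible in both equations. Since $\varphi (t_1) t_2 \le \Phi (t_1) + \Phi (t_2)$, the terms containing $\nabla \rho_k$ do not exceed
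$$
    \frac{C \sup |E|}{k}
    \int_{\{ |u| < 2 k, \, |v| < 2 k \} \cap B_{2 R}}
    (\Phi (|\nabla u|) + \Phi (|\nabla v|)) \, dx.
$$
This tends to zero by~\eqref{1.7}, which proves~\eqref{3.1}. To obtain~\eqref{3.2}, take $E = \psi^\alpha$, subtract the two relations~\eqref{3.1}, and apply Fatou's lemma to the term with $D$.
\end{proof}

\begin{lemma}\label{l3.2}
Let $\sigma \ge y$ be measurable, and let the measure $d \mu = y \sigma^{\lambda - 1} \psi \, dx$ on $\Omega$ be finite on bounded sets. If
\begin{equation}
    \int y \sigma^{\lambda - 1} \psi \chi^m
    \le
    \theta \int y \sigma^{\nu - 1} \psi \chi^{m - p}
    \label{3.3}
\end{equation}
for some $\theta > 0$, then $\mu (B_R) \le C R^n \theta^{\lambda / (\lambda - \nu)}$.
\end{lemma}

\begin{proof}
The set where $\sigma^{\lambda - \nu} \chi^p \ge 2 \theta$ contributes to the right-hand side of~\eqref{3.3} at most one half of the left-hand side. On the remaining set,
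$$
    y \sigma^{\nu - 1} \psi \chi^{m - p}
    \le
    \sigma^\nu \chi^{m - p}
    =
    (\sigma^{\lambda - \nu} \chi^p)^{\nu / (\lambda - \nu)}
    \le
    (2 \theta)^{\nu / (\lambda - \nu)}.
    \qedhere
$$
\end{proof}

The next lemma covers the singular $p$-Laplacian. It rests on the same algebraic inequality as the argument in~\cite{DFMS}.

\begin{lemma}\label{l3.3}
Let $\varphi (t) = t^{p - 1}$, $1 < p \le 2$, and $\lambda > p - 1$. If $f_2 - f_1 \ge c_0 (u - v)^\lambda$ on the set $\{ u > v \}$ for some $c_0 > 0$, then $u \le v$ a.e.
\end{lemma}

\begin{proof}
The map inverse to $A$ is $\xi \mapsto |\xi|^{p' - 2} \xi$, where $p' = p / (p - 1) \ge 2$. Therefore $|{\mathcal A}|^{p'} \le C D$, and Young's inequality gives
$$
    \frac{m}{R} |{\mathcal A}| \psi \chi^{m - 1}
    \le
    \delta D y^{-1 - \delta} \chi^m + C R^{-p} y^\nu \psi^p \chi^{m - p}.
$$
Also $u - v \ge \varepsilon y$ where $z > 0$. So~\eqref{3.2} with $\alpha = 1$ yields~\eqref{3.3} with $\sigma = y$ and $\theta = C R^{-p}$, where $C$ now depends on $c_0$ as well. It follows that $\mu (B_R) \le C R^n$ by Lemma~\ref{l3.2}, and that $\mu (B_R) \le 2^{-n - 1} \mu (B_{2 R})$ for large $R$. Iterating the second estimate and using the first, we get $\mu = 0$. Thus $z = 0$ for every $\varepsilon$.
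\end{proof}

In Lemmas~\ref{l3.4}--\ref{l3.6}, conditions~\eqref{1.3} and~\eqref{1.4} are assumed.

\begin{lemma}\label{l3.4}
Almost everywhere in $\Omega$ and for all $t \ge 0$,
\begin{gather}
    a (|\nabla v|) |\nabla u - \nabla v|^2 \le C D,
    \label{3.4}
    \\
    |{\mathcal A}| t \le \frac{D}{2} + C (a (|\nabla v|) + a (t)) t^2.
    \label{3.5}
\end{gather}
\end{lemma}

\begin{proof}
Put $d = |\nabla u - \nabla v|$ and $a_* = a (|\nabla v| + d)$. The eigenvalues of the symmetric matrix $A' (\xi)$ lie between $a (|\xi|)$ and $(p - 1) a (|\xi|)$. On the segment joining $\nabla v$ to $\nabla u$ we have $|\xi| \le |\nabla v| + d$, and on a quarter of it $|\xi| \ge (|\nabla v| + d) / 6$. Integration along the segment and~\eqref{1.5} give
$$
    |{\mathcal A}| \le C a_* d,
    \qquad
    D \ge c a_* d^2.
$$
This proves~\eqref{3.4}. If $d \ge C_1 t$ with a large enough constant $C_1$, then $|{\mathcal A}| t \le D / 2$. Otherwise $|{\mathcal A}| t \le C a (|\nabla v| + C_1 t) t^2$, and~\eqref{3.5} follows from~\eqref{1.5}.
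\end{proof}

\begin{lemma}\label{l3.5}
Let $v$ solve~\eqref{1.1}, and let $h \ge - H_0$ in $\Omega \cap B_{r + 1}$, where $H_0 \ge 1$ is a constant. Then $v \ge - C H_0^{1 / \lambda}$ a.e. in $\Omega \cap B_r$.
\end{lemma}

\begin{proof}
We use a Keller--Osserman barrier. For $x_0 \in B_r$, put
$$
    U (x) = K (1 - |x - x_0|^2)^{-\gamma},
    \qquad
    \gamma = \frac{p}{\lambda - p + 1},
    \qquad
    K \ge 1,
$$
in the ball $B = \{ |x - x_0| < 1 \}$. Since $\gamma (p - 1) + p = \gamma \lambda$, inequalities~\eqref{1.5} imply
$$
    |{\mathcal L}_\varphi U| \le C K^{p - 1 - \lambda} U^\lambda,
    \qquad
    \Phi (|\nabla U|) \le C U^{\lambda + 1}.
$$
Thus ${\mathcal L}_\varphi U \le g (U) - H_0$ if $K = C H_0^{1 / \lambda}$ with $C$ large enough.

The function $\eta_k = S_k (v) T_1 ((- U - v)_+)$, extended by zero outside $B$, belongs to ${\mathcal W}$ and vanishes where $U \ge 2 k$. Testing both the equation for $v$ and the inequality for $U$ with it, we obtain
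$$
    \int_{\Omega \cap B} (g (-v) - g (U)) \eta_k \, dx
    \le
    \int_{\Omega \cap B} (A (\nabla v) - A (- \nabla U)) \nabla \eta_k \, dx.
$$
The part of the right-hand side in which $T_1$ is differentiated is non-positive, because $A$ is monotone. The other part is an integral over the set where $k < - v < 2 k$ and $U < - v$. It does not exceed
$$
    \frac{2}{k} \int_{\{ |v| < 2 k \} \cap B} \Phi (|\nabla v|) \, dx
    +
    C \int_{\{ |v| > k \} \cap B} |v|^\lambda \, dx,
$$
which tends to zero as $k \to \infty$. Since $g$ is strictly increasing, $v \ge - U$ a.e. in $\Omega \cap B$. It remains to cover $B_r$ by the balls $\{ |x - x_0| < 1/2 \}$.
\end{proof}

The following estimate is the main step. No upper bound on the right-hand sides enters it.

\begin{lemma}\label{l3.6}
Let $u$ and $v$ solve~\eqref{1.1} with right-hand sides $h_1 \le h_2$, where $h_2 \ge - H (|x|)$ and $H \ge \max \{ 1, \Phi (1) \}$. Put $\sigma = y + |v|$. Then $y \sigma^{\lambda - 1} \psi \in L_{1, loc} (\Omega)$, and there is $R_0 \ge 1$ such that
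\begin{equation}
    \int y \sigma^{\lambda - 1} \psi^\alpha \chi^m
    \le
    \frac{C a (s (3 R))}{\alpha R^2}
    \int y \sigma^{\nu - 1} \psi^\alpha \chi^{m - p}
    \label{3.6}
\end{equation}
for all $R \ge R_0$ and $\alpha \ge 1$.
\end{lemma}

\begin{proof}
Write $H_0 = H (3 R)$ and $s = s (3 R)$. Then $s \ge 1$ and $H_0 = a (s) s^2 \le C s^p$. By Lemma~\ref{l3.5},
\begin{equation}
    v \ge - C H_0^{1 / \lambda}
    \quad \mbox{a.e. in } \Omega \cap B_{2 R}.
    \label{3.7}
\end{equation}

Let $b = g (u) - g (v)$, so that $f_2 - f_1 \ge b$, and let $M = \max \{ |u|, |v| \}$. Since $g$ is odd and $g (t) / t$ does not decrease on $(0, \infty)$, we have $b \ge (u - v) g (M) / (2 M)$ where $u > v$. On the set $\{ z > 0 \}$ also $2 M \ge u - v \ge \varepsilon y$, whence $\sigma \le C M$. By~\eqref{1.4}, on this set
\begin{equation}
    y \sigma^{\lambda - 1} \le C b,
    \qquad
    g (v) \frac{y}{\sigma} \le C b.
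    \label{3.8}
\end{equation}
In particular, $y \sigma^{\lambda - 1} \psi \in L_{1, loc} (\Omega)$.

Introduce the functions
$$
    l (t)
    =
    \begin{cases}
        (1 + t)^{-2}, & t \ge 0,
        \\
        (1 + |t|)^{-1 - \delta}, & t < 0,
    \end{cases}
    \qquad
    \Lambda (t) = \int_t^\infty l (\tau) \, d \tau.
$$
Then $\Lambda (t) = 1 / (1 + t)$ for $t \ge 0$, $1 \le \Lambda (t) \le 1 + 1 / \delta$ for $t < 0$, and $\max \{ 1, |t| \} \, l (t) \le \Lambda (t)$ for all $t$. From now on, $l$ and $\Lambda$ are evaluated at $v / y$, so that
\begin{equation}
    (y / \sigma)^2 \le l \le (y / \sigma)^{1 + \delta}.
    \label{3.9}
\end{equation}
Consider the four integrals
\begin{align*}
    X &= \alpha \delta \int D y^{-1 - \delta} \psi^{\alpha - 1} \chi^m,
    &
    Z &= \int b \psi^\alpha \chi^m,
    \\
    Y &= \int \Phi (|\nabla v|) y^{-1 - \delta} l \psi^{\alpha + 1} \chi^m,
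    &
    Q &= \int y \sigma^{\nu - 1} \psi^\alpha \chi^{m - p}.
\end{align*}
The integrals $X$, $Z$, and $Q$ are finite by~\eqref{3.2} and~\eqref{3.8}. So is $Y$: we have $y^{-1 - \delta} l \le (1 + |v|)^{-1 - \delta}$ by~\eqref{3.9}, and~\eqref{1.7} can be summed over the dyadic levels of $|v|$.

\smallskip

{\it The estimate for the difference.} Apply~\eqref{3.5} with
$$
    t = \frac{m \psi y^{1 + \delta}}{\alpha \delta R \chi}
$$
to the right-hand side of~\eqref{3.2}. This gives
\begin{equation}
    X + Z
    \le
    \frac{C}{\alpha R^2}
    \int (a (|\nabla v|) + a (t)) y^{1 + \delta} \psi^{\alpha + 1} \chi^{m - 2}.
    \label{3.10}
\end{equation}
Put $\tau = s y^{1 + \delta} l^{-1/2} / \chi$. Then $\tau \ge s$ and $t \le C \tau$. Separating the cases $|\nabla v| \le \tau$ and $|\nabla v| > \tau$, we find
$$
    a (|\nabla v|) + a (t) \le C a (\tau) + \tau^{-2} \Phi (|\nabla v|).
$$
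By~\eqref{1.5} and~\eqref{3.9}, $a (\tau) \le a (s) (y^\delta \sigma / \chi)^{p - 2}$. Moreover, $y^{1 + \delta} (y^\delta \sigma)^{p - 2} \le y \sigma^{\nu - 1}$. Hence~\eqref{3.10} implies
\begin{equation}
    X + Z
    \le
    \frac{C}{\alpha R^2}
    \left( a (s) Q + \frac{Y}{s^2} \right).
    \label{3.11}
\end{equation}

\smallskip

{\it The estimate for $v$.} In the second relation~\eqref{3.1}, take
$$
    E (z, v) = y^{-\delta} \Lambda (v / y) \psi^{\alpha + 1}.
$$
This function is bounded and non-negative, and
$$
    \frac{\partial E}{\partial v} = - y^{-1 - \delta} l \psi^{\alpha + 1},
    \qquad
    \left| \frac{\partial E}{\partial z} \right|
    \le
    C \alpha y^{-1 - \delta} \Lambda \psi^\alpha.
$$
Since $f_2 \ge - H_0 - g (v)$ in $\Omega \cap B_{2 R}$ and $0 \le \rho_k \le 1$, passing to the limit gives $Y \le I_1 + I_2 + I_3$, where
\begin{gather*}
    I_1 = C \alpha \int \varphi (|\nabla v|) |\nabla z| y^{-1 - \delta} \Lambda \psi^\alpha \chi^m,
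    \\
    I_2 = m \int \varphi (|\nabla v|) E \chi^{m - 1},
    \qquad
    I_3 = \int (H_0 + g (v)) E \chi^m.
\end{gather*}

We have $\Lambda^2 / l = 1$ where $v \ge 0$. Where $v < 0$, estimate~\eqref{3.7} yields
$$
    \Lambda^2 / l
    \le C (1 + |v|)^{1 + \delta}
    \le C s^{p (1 + \delta) / \lambda}
    \le C s^2,
$$
because $p (1 + \delta) \le 2 \nu < 2 \lambda$. By~\eqref{3.4}, $\varphi (|\nabla v|) |\nabla z| \le C (\Phi (|\nabla v|) D)^{1/2}$. Therefore the Cauchy--Schwarz inequality gives
$$
    I_1 \le C (\alpha s^2 X Y)^{1/2} \le \frac{Y}{4} + C \alpha s^2 X.
$$

For $I_2$, we use the inequality $\varphi (|\nabla v|) t \le \Phi (|\nabla v|) / 4 + C t^p$, valid for $t \ge 1$, with $t = m y \Lambda / (l \chi)$. It shows that
$$
    I_2 \le \frac{Y}{4} + C \int y^{p - 1} \Lambda^p l^{1 - p} \psi^\alpha \chi^{m - p}.
$$
Where $v \ge 0$, we have $y^{p - 1} \Lambda^p l^{1 - p} = y \sigma^{p - 2} \le y \sigma^{\nu - 1}$. Where $v < 0$, by~\eqref{3.7},
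$$
    y^{p - 1} \Lambda^p l^{1 - p}
    \le C \sigma^\nu
    \le C (y^\nu + H_0)
    \le C H_0 y \sigma^{\nu - 1}.
$$
Thus $I_2 \le Y / 4 + C H_0 Q$.

Finally, $\Lambda = y / \sigma$ where $g (v) > 0$, so~\eqref{3.8} gives $I_3 \le C Z + C H_0 Q$. Since $Y$ is finite, we conclude that
\begin{equation}
    Y \le C (\alpha s^2 X + Z + H_0 Q).
    \label{3.12}
\end{equation}

\smallskip

Substituting~\eqref{3.12} into~\eqref{3.11} and recalling that $H_0 / s^2 = a (s)$, we obtain
$$
    X + Z \le \frac{C}{R^2} (X + Z) + \frac{C a (s)}{\alpha R^2} Q.
$$
For $R \ge R_0$ the first term on the right is absorbed, and~\eqref{3.6} follows from~\eqref{3.8}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.3}]
Increasing $H$ and $\omega$ if necessary, we may assume that $H \ge \max \{ 1, \Phi (1) \}$ and $\omega \ge 1$, with~\eqref{2.1} and~\eqref{2.2} still valid. Suppose that $u > v$ on a set of positive measure. For a small $\varepsilon$, the measure $d \mu = y \sigma^{\lambda - 1} \psi \, dx$, $\sigma = y + |v|$, is then non-zero. Choose a large $R_* \ge R_0$ with $\mu (B_{R_*}) > 0$ and put
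$$
    R_k = 2^k R_*,
    \qquad
    \omega_k = \omega (3 R_k),
    \qquad
    N = \frac{\lambda}{\lambda - \nu}.
$$
By~\eqref{2.1} and Lemma~\ref{l3.6} with $\alpha = \beta + 1$,
\begin{equation}
    \int_{B_{R_k}} \psi^\beta \, d \mu
    \le
    \frac{C_1 \omega_k}{\beta} \int_{B_{R_{k + 1}}} \psi^\beta \, d \mu
    \quad \mbox{for all } \beta > 0.
    \label{3.13}
\end{equation}
Lemma~\ref{l3.6} with $\alpha = 1$ and Lemma~\ref{l3.2} give
$$
    \mu (B_{R_k}) \le V_k := C_2 R_k^n \omega_k^N.
$$
Here $C_1$ and $C_2$ do not depend on $k$. Set $\beta_k = K \omega_k$, where $K = 2^{n + 1} C_1$, and
$$
    M_k
    =
    \left( \frac{1}{V_k} \int_{B_{R_k}} \psi^{\beta_k} \, d \mu \right)^{1 / \beta_k}.
$$
Then $0 < M_k \le 1$. The sequence $\beta_k$ does not decrease, and the measure $\mu / V_k$ of $B_{R_k}$ is at most one. So~\eqref{3.13} and H\"older's inequality imply
$$
    V_{k + 1} M_{k + 1}^{\beta_{k + 1}}
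    \ge
    2^{n + 1} \int_{B_{R_k}} \psi^{\beta_{k + 1}} \, d \mu
    \ge
    2^{n + 1} V_k M_k^{\beta_{k + 1}}.
$$
Taking logarithms and using $\ln t \le t - 1$, we get
$$
    K (\ln M_{k + 1} - \ln M_k)
    \ge
    \frac{\ln 2 - N \ln (\omega_{k + 1} / \omega_k)}{\omega_{k + 1}}
    \ge
    \frac{\ln 2}{\omega_{k + 1}}
    -
    N \left( \frac{1}{\omega_k} - \frac{1}{\omega_{k + 1}} \right).
$$
The last terms telescope, while $\sum 1 / \omega_k = \infty$ by~\eqref{2.2}. Hence $M_k \to \infty$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.1}]
For $p \ge 2$, apply Theorem~\ref{t2.3} with $H \equiv 1$. Let $1 < p < 2$. Where $v < 0$, we have $- \Delta_p v \ge (- v)^\lambda$. Lemma~\ref{l3.3} for the pair $(0, v)$ therefore shows that $v \ge 0$.

Now take $\kappa > 1$. The function $\kappa v$ solves~\eqref{1.6} with $f_2 = \kappa^{p - 1} (h_2 - v^\lambda)$, and $\kappa^{p - 1} h_2 \ge h_2 \ge h_1$. On the set $\{ u > \kappa v \}$,
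$$
    f_2 - f_1
    \ge
    u^\lambda - \kappa^{p - 1} v^\lambda
    \ge
    (1 - \kappa^{p - 1 - \lambda}) u^\lambda
    \ge
    (1 - \kappa^{p - 1 - \lambda}) (u - \kappa v)^\lambda.
$$
Lemma~\ref{l3.3} gives $u \le \kappa v$, and we let $\kappa \to 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.4}]
It suffices to treat $n = 1$, since functions of $x_1$ can be regarded as functions on ${\mathbb R}^n$ and $H (|x_1|) \le H (|x|)$. We extend $\varphi$ to an odd function. The idea is to force on all solutions a rapid oscillation of bounded amplitude, which makes the diffusion so strong that the absorption cannot drive them apart.

Put $s_k = s (2^k)$ and $Y_k = \varphi (s_k)$, so that $s_k Y_k = H (2^k)$. By~\eqref{2.3},
\begin{equation}
    \sum_k \frac{4^k s_k}{Y_k} = \sum_k \frac{4^k}{a (s_k)} < \infty.
    \label{3.14}
\end{equation}
Let $k_0$ be a large integer and $r_0 = 2^{k_0}$. For $k \ge k_0$, divide the interval $I_k = [2^k, 2^{k + 1}]$ into $N_k = \lfloor 2^k s_k / 8 \rfloor \ge 1$ equal parts. On each part, let $q$ be the piecewise linear function taking the values $0$, $Y_k$, $0$, $- Y_k$, $0$ at equally spaced points. Then $|q'| \le H (2^k) / 2$ on $I_k$. The length of a part is at most $16 / s_k$, and $\varphi^{-1} (q)$ has zero integral over it. Consequently,
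\begin{equation}
    \left| \int_{r_0}^x \varphi^{-1} (q (t)) \, dt \right| \le 8,
    \quad x \ge r_0.
    \label{3.15}
\end{equation}
Changing $q$ near its corner points and near the ends of $I_k$, we obtain $\tilde q \in C^\infty ({\mathbb R})$ with the following properties. It vanishes for $x \le r_0$. On $I_k$ it satisfies $|\tilde q| \le Y_k$ and $|\tilde q'| \le H (2^k)$, and it coincides with $q$ outside a set $e_k$ of measure at most $2^{-k} / s_k$. We take $h = - \tilde q'$.

Let $u_0 \in (0, 1]$. Put $G (t) = \int_0^t g (\tau) \, d \tau$ and ${\mathcal K} (t) = \int_0^t \tau \varphi' (\tau) \, d \tau$. For $x \le r_0$, define $u$ by
$$
    u' = {\mathcal K}^{-1} (G (u)),
    \qquad
    u (r_0) = u_0,
$$
continuing it by zero to the left if it reaches zero. Then $0 \le u \le 1$ and $(\varphi (u'))' = g (u)$ on $(- \infty, r_0]$. For $x \ge r_0$, let $(u, J)$ be a maximally extended solution of the system
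$$
    u' = \varphi^{-1} (\tilde q + J),
    \qquad
    J' = g (u),
$$
with $u (r_0) = u_0$ and $J (r_0) = \varphi ({\mathcal K}^{-1} (G (u_0)))$. It exists by Peano's theorem. The function $u$ is of class $C^1$ and satisfies $- (\varphi (u'))' + g (u) = h$.

As long as $|u| \le 11$, we have $|J| \le J_k := C 2^k$ on $I_k$, with $C$ independent of $k_0$ and $u_0$. By~\eqref{3.14}, $J_k \le Y_k$ for $k \ge k_0$ if $k_0$ is large. Note that $\varphi^{-1} (2 Y_k) \le 2 s_k$. Hence $|u' - \varphi^{-1} (q)| \le 3 s_k$ on $e_k$, while on $I_k \setminus e_k$
$$
    |u' - \varphi^{-1} (q)| \le \varphi^{-1} (q + J_k) - \varphi^{-1} (q - J_k).
$$
The values of $q$ on $I_k$ are uniformly distributed over $[- Y_k, Y_k]$, and $\varphi^{-1}$ is odd. Therefore
$$
    \int_{I_k} (\varphi^{-1} (q + J_k) - \varphi^{-1} (q - J_k)) \, dx
    =
    \frac{2^k}{Y_k} \int_{Y_k - J_k}^{Y_k + J_k} \varphi^{-1} (t) \, dt
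    \le
    \frac{C 4^k s_k}{Y_k}.
$$
Together with~\eqref{3.14} and~\eqref{3.15}, this gives
$$
    |u (x)|
    \le
    9 + \sum_{k \ge k_0} \left( \frac{C 4^k s_k}{Y_k} + \frac{3}{2^k} \right)
    \le 10
$$
for large $k_0$. So $|u|$ never reaches $11$, and the solution is global and bounded. The function $h$ does not depend on $u_0$, and different values of $u_0$ give different solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.2}]
If $p \le 2$ and $\lambda \ge 1$, then
$$
    |u|^{\lambda - 1} u - |v|^{\lambda - 1} v \ge 2^{1 - \lambda} (u - v)^\lambda
    \quad \mbox{where } u > v,
$$
and uniqueness follows from Lemma~\ref{l3.3}. If $p > 2$, apply Theorem~\ref{t2.4} with $H (r) = (1 + r)^{3 p / (p - 2)}$.

It remains to consider $p - 1 < \lambda < 1$, in which case $p < 2$. Again it suffices to take $n = 1$. Choose numbers $0 < L_0 < L_1 < \ldots$ such that
\begin{equation}
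    \sum_{k = 0}^\infty (2 k + 3) L_k^{\lambda - 1} \le 1.
    \label{3.16}
\end{equation}
Let $\beta (t) = c_* \exp (- 1 / (t (1 - t)))$ on $(0, 1)$ and $\beta = 0$ elsewhere, where $c_*$ is such that $\int_0^1 \beta \, dt = 1$. Define a staircase $v$ on $[0, \infty)$ by $v (0) = L_0$ and
$$
    v' (x)
    =
    \frac{L_{k + 1} - L_k}{\varepsilon_k}
    \beta \left( \frac{k + 1 - x}{\varepsilon_k} \right),
    \quad x \in [k, k + 1],
$$
with $\varepsilon_k \in (0, 1/2)$ to be chosen. Then $v \ge L_k$ on $[k, k + 1]$, and the function $q = (v')^{p - 1}$ is smooth. Put
$$
    P = (q + 1)^{1 / (p - 1)} - q^{1 / (p - 1)}.
$$
We have $P = 1$ where $v' = 0$, and $P \le C (1 + (v')^{2 - p})$ everywhere. The integral of $P$ over $[k + 1 - \varepsilon_k, k + 1]$ is thus $O (\varepsilon_k^{p - 1})$ for fixed $k$. We choose $\varepsilon_k$ so small that $\int_k^{k + 1} P \, dx \le 2$, and set $h = - q' + v^\lambda$.

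For $w_0 \in (0, 1]$, consider the system
$$
    w' = (q + J)^{1 / (p - 1)} - q^{1 / (p - 1)},
    \qquad
    J' = (v + w)^\lambda - v^\lambda,
$$
with $w (0) = w_0$ and $J (0) = 0$. Both $w$ and $J$ are non-decreasing. As long as $J \le 1$, we have $w' \le P$. On $[k, k + 1]$ this gives $w \le 2 k + 3$ and $J' \le \lambda (2 k + 3) L_k^{\lambda - 1}$. By~\eqref{3.16}, $J \le \lambda < 1$, so the solution is global.

The function $u = v + w$ satisfies $- ((u')^{p - 1})' + u^\lambda = h$ on $[0, \infty)$ and $u' (0) = 0$. Since $h$ is constant near zero, its even extension is smooth. The even extensions of the functions $u$, $0 < w_0 \le 1$, are the required solutions.
\end{proof}

\end{document}
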